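\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathbf H}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\Heis{\mathrm{Heis}}
\def\pa{\partial}
\def\sse{\subseteq}

\title[Quasiisometric and coarse co-Hopficity]{Quasiisometric co-Hopficity does not imply coarse co-Hopficity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F69}
\keywords{Co-Hopf property, quasiisometric embedding, coarse embedding, Thompson's group, line pattern}

\begin{document}

\begin{abstract}
A finitely generated group is {\em quasiisometrically co-Hopf} if all of its quasiisometric self-embeddings are coarsely surjective, and {\em coarsely co-Hopf} if all of its coarse self-embeddings are. Kapovich and Lukyanenko established the first property for non-uniform rank one lattices other than the Fuchsian ones, and raised the possibility that it holds without the second.

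\noindent We show that the two properties differ for finitely presented groups. We construct a torsion-free group $G$ of type $F_\infty$ such that:
\begin{enumerate}
\item every quasiisometric embedding $G\to G$ is a quasiisometry;
\item $G$ coarsely embeds in a subgroup of infinite index, isomorphic to Thompson's group $F$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em co-Hopf property} of a group says that every injective endomorphism is onto. It has two analogues in large scale geometry, which were compared by I.~Kapovich and Lukyanenko in \cite{KL}. A metric space is {\em quasiisometrically co-Hopf} if every quasiisometric (qi) embedding of the space into itself is coarsely surjective. It is {\em coarsely co-Hopf} if the same holds for every coarse embedding. The second property implies the first.\smallskip

\noindent{\em We prove that the converse is false, even for finitely presented groups (Theorem \ref{thm-intro}).}\smallskip

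Fundamental groups of closed aspherical manifolds have both properties, by coarse algebraic topology (see \cite{KK} and \cite[Section 3]{KL}). Nonabelian free groups, $BS(1,2)$ and Grigorchuk's group have neither \cite[Section 1]{KL}. Stark and Woodhouse \cite{SW} found one-ended hyperbolic groups which have neither. Merenkov \cite{Mer} and Hakobyan \cite{Hak} constructed quasiisometrically co-Hopf hyperbolic spaces whose boundaries are the Sierpi\'nski carpet and the Menger curve, respectively. The result closest to ours is the following.

\begin{theorem}\textup{(\cite[Theorem 1.7]{KL})}\label{thm-KL}
A non-uniform lattice in the isometry group of a negatively curved symmetric space other than the real hyperbolic plane is quasiisometrically co-Hopf.
\end{theorem}

Kapovich and Lukyanenko asked whether these lattices are coarsely co-Hopf \cite[Problem 1.10]{KL}, and remarked that they might not be. Behind their problem is a more basic question, to which we know of no earlier answer.

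\begin{question}\label{qsn}
Is every quasiisometrically co-Hopf finitely generated group coarsely co-Hopf?
\end{question}

We answer it in the negative. Throughout, $F$ denotes Thompson's group.

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-intro}
There is a torsion-free group $G$ of type $F_\infty$, containing $F$ as a subgroup of infinite index, such that:
\begin{enumerate}
\item every qi embedding $G\to G$ is a quasiisometry, and
\item $G$ coarsely embeds in $F$.
\end{enumerate}
Thus $G$ is quasiisometrically co-Hopf and is not coarsely co-Hopf.
\end{theorem}

Part $(1)$ is a case of a general embedding theorem. We write $\Heis$ for the integer Heisenberg group.

\begin{theorem}[see Theorem \ref{thm-qi}]\label{thm-intro2}
Let $P$ be a finitely generated, torsion-free, one-ended group into which $\Heis$ does not qi embed. Then $P$ is an undistorted subgroup of a quasiisometrically co-Hopf group $G(P)$, which is finitely presented if $P$ is.
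\end{theorem}

\begin{remark}
Theorem \ref{thm-intro} does not decide \cite[Problem 1.10]{KL}, since $G$ is not a lattice. It shows that no general implication can deduce the coarse statement from Theorem \ref{thm-KL}. The embedding in part $(2)$ is not a homomorphism.
\end{remark}

\noindent{\bf On the proof.} We form $G(P)$ by attaching copies of a non-uniform complex hyperbolic lattice $A$ to $P*P$ along cyclic subgroups, and we take $G=G(F)$.\smallskip

\noindent\underline{Part $(1)$}: The cusp groups of $A$ prevent a qi embedding from sending $A$ into $P*P$. Hence a qi self-embedding of $G(P)$ induces a self-map of the Bass--Serre tree, as in the study of splittings under quasiisometries \cite{Pap}. We show that this map is locally onto. At the lattice vertices this follows from Theorem \ref{thm-KL} and Schwartz rigidity. At the other vertices it follows by counting the lines which cross a finite cut. Such cuts and their Whitehead graphs were used by Cashen and Macura \cite{CM} for line patterns in free groups. Rigid vertex groups attached along cyclic subgroups also appear in the commensurably co-Hopf examples of \cite{SW}.\smallskip

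\noindent\underline{Part $(2)$}: We record the path from the root of the Bass--Serre tree to a point as a lamp configuration in a wreath product contained in $F$. Each lamp also reveals more and more digits of a label of its vertex space as the point moves deeper into that space. Writing information with a delay is an idea from the ``diary'' of Buyalo, Dranishnikov and Schroeder \cite{BDS}; see \cite{MS} for other embeddings of relatively hyperbolic groups. Belegradek and Szczepa\'nski \cite[Example 3.5]{BS} obtained non-co-Hopf groups by embedding a relatively hyperbolic group in one of its peripheral subgroups, and part $(2)$ is a coarse version of that device.\smallskip

\noindent{\bf Organization of the paper}: Section \ref{sec-prelim} collects what we need about the lattice $A$ and the group $F$. Section \ref{sec-lines} treats a line pattern in $P*P$, and Section \ref{sec-tree} defines $G(P)$. Theorem \ref{thm-intro2} is proved in Section \ref{sec-qi}. The coarse embedding is built in Section \ref{sec-coarse}. Section \ref{sec-main} combines the two, and Section \ref{sec-app} contains applications and questions.

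\section{Preliminaries}\label{sec-prelim}

Graphs used as metric spaces are connected, have bounded valence, and are identified with their vertex sets. We write $N_r(U)$ for the $r$-neighborhood of $U$, and $|g|$ for word length. A map $f$ is a {\em coarse embedding} if it is coarsely Lipschitz and for every $r$ there is $R$ such that $d(f(x),f(y))\le r$ implies $d(x,y)\le R$. The inclusion of a finitely generated subgroup is a coarse embedding. It is coarsely surjective only if the index is finite.

We use two elementary facts about $\Z$. A qi embedding $\Z\to\Z$ is coarsely surjective, with a constant depending only on the qi constants. A space containing three geodesic rays at pairwise infinite Hausdorff distance does not qi embed in $\Z$.

\subsection{A complex hyperbolic lattice}
Let $\HH$ be the complex hyperbolic plane, with curvature in $[-4,-1]$. Its boundary $\pa\HH$ is a $3$-sphere. Fix a torsion-free non-uniform lattice $A<PU(2,1)$ and a Cayley graph $X_A$ of $A$. The group $A$ is hyperbolic relative to its cusp subgroups, which are undistorted and quasiisometric to $\Heis$.

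Fix a loxodromic element $a\in A$ which generates the stabilizer of its axis, and a point $o$ on that axis. Let $\A$ be the $A$-orbit of the axis. It is in bijection with $A/\langle a\rangle$. For $U\sse A$, let $\Lambda(U)$ be the set of accumulation points of $Uo$ in $\pa\HH$.

Theorem \ref{thm-KL} and the main theorem of Schwartz \cite{Sch} give the following.

\begin{theorem}\label{thm-rigid}
Every qi embedding $f:A\to A$ is a quasiisometry. Moreover, there is an isometry $g$ of $\HH$, commensurating $A$, such that $\sup_{x\in A}d(f(x)o,gxo)<\infty$.
\end{theorem}

\begin{lemma}\label{lem-axes}
If an isometry $g$ of $\HH$ commensurates $A$ and $g\A\sse\A$, then $g\A=\A$.
\end{lemma}

\begin{proof}
The lattices $A$ and $gAg^{-1}$ have equal covolume, so $A'=A\cap gAg^{-1}$ has the same finite index $m$ in both. The quotient by $A'$ of the disjoint union of the geodesics in $\A$ is a finite union of circles. Their total length is $m$ times the translation length of $a$. The same is true for $g\A$. The second collection of circles is contained in the first, so the two coincide.
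\end{proof}

\begin{lemma}\label{lem-sphere}
Let $A=U^+\sqcup U^-$, and let $Z$ be the set of endpoints of the edges of $X_A$ joining $U^+$ to $U^-$. Suppose $Z$ lies in a bounded neighborhood of a union of two geodesic rays of $X_A$. Then one of the sets $\Lambda(U^\pm)$ has at most two points.
\end{lemma}

\begin{proof}
A geodesic ray of $X_A$ converges in the Floyd completion of $A$, and this completion maps continuously to the Bowditch compactification $A\cup\pa\HH$ by \cite{Ger}. Hence $\Lambda(Z)$ has at most two points.\smallskip

\noindent{\em Claim}: $\Lambda(U^+)\cap\Lambda(U^-)\sse\Lambda(Z)$.\smallskip

Granting this, the sets $\Lambda(U^\pm)$ partition the connected space $\pa\HH\setminus\Lambda(Z)$ into two relatively closed subsets. One of these is empty, and the lemma follows.\smallskip

\noindent{\em Proof of Claim}: Choose an $A$-invariant family of open horoballs with disjoint closures, whose complement $\Omega$ contains $o$ and is $A$-cocompact. Let $x_n^\pm\in U^\pm$ satisfy $x_n^\pm o\to\xi$. Join $x_n^+o$ to $x_n^-o$ by paths in $\HH$ which converge uniformly to $\xi$.

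If $\xi$ is the center of one of the horoballs, we can choose these paths outside it. Indeed, in horospherical coordinates the complement of that horoball is $N\times(-\infty,0]$, where $N$ is the real Heisenberg group. Points of this set tend to $\xi$ exactly when their first coordinates tend to infinity, and $N$ is one-ended.

Replace each subpath inside any other horoball by a path in the bounding horosphere. In the ball model only finitely many horoballs have Euclidean diameter greater than a given $\epsilon>0$, and the closure of a horoball not centered at $\xi$ misses $\xi$. So the new paths lie in $\Omega$ and still converge uniformly to $\xi$. By cocompactness they are approximated, with bounded error, by edge paths in $X_A$ from $x_n^+$ to $x_n^-$. Each of these meets $Z$, so $\xi\in\Lambda(Z)$.
\end{proof}

\subsection{Thompson's group}
The group $F$ is torsion-free, one-ended and of type $F_\infty$ \cite{BG}.

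\begin{lemma}\label{lem-heis}
$\Heis$ does not qi embed in $F$.
\end{lemma}

\begin{proof}
The word metric of $F$ is bi-Lipschitz to its diagram metric \cite{Bur}, and the diagram metric embeds isometrically in $\ell^1$ as a set of $0$--$1$ vectors \cite{AGS}. A qi embedding of $\Heis$ in $\ell^1$ becomes bi-Lipschitz after taking its direct sum with $x\mapsto\delta_x\in\ell^1(\Heis)$. By Cheeger and Kleiner \cite{CK}, $\Heis$ has no bi-Lipschitz embedding in $L^1$.
\end{proof}

We say that a metric space is {\em $F$-embeddable} if it coarsely embeds in $F$.

\begin{lemma}\label{lem-emb}
Finite products of $F$-embeddable spaces are $F$-embeddable. So are the group $(F\times F)\wr\Z$, the real hyperbolic spaces $\mathbb H^n$, and the manifold $\langle a\rangle\backslash\HH$.
\end{lemma}

\begin{proof}
The elements of $F$ supported in a dyadic subinterval of $[0,1]$ form a copy of $F$. Using two disjoint intervals gives $F\times F\le F$. Using the translates of a wandering interval of an element gives $F\wr\Z\le F$. This deals with products and with $(F\times F)\wr\Z$.

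The rooted binary tree qi embeds in $\Z\wr\Z\le F$: send a word in $\{0,1\}^n$ to that lamp configuration, with the cursor at $n$. Every hyperbolic group qi embeds in a finite product of binary trees \cite{BDS}. Applying this to a uniform lattice shows that $\mathbb H^n$ is $F$-embeddable.

The projection of $\langle a\rangle\backslash\HH$ to its closed geodesic contracts exponentially. So any loop can be moved into this bounded set by a homotopy of area linear in its length. Hence $\langle a\rangle\backslash\HH$ satisfies a coarse linear isoperimetric inequality and is Gromov hyperbolic \cite[III.H.2.9]{BH}. Its curvature is bounded below, so it has bounded growth at some scale. By \cite[Theorem 1.1]{BoS}, such a geodesic space qi embeds in some $\mathbb H^n$.
\end{proof}

\section{A line pattern in a free product}\label{sec-lines}

Let $P$ be a finitely generated, torsion-free, one-ended group. Fix a word metric on $P$, and let $S$ be the set of elements of length $1$, $2$, $3$ or $4$. Put $k=|S|\ge8$, and let $S^+$ contain one element from each pair $\{s,s^{-1}\}\sse S$. Let $\Gamma$ be the Cayley graph of $P$ with respect to $S$. It is a simple $k$-regular graph.

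\begin{lemma}\label{lem-cayley}
\begin{enumerate}
\item The subgraph induced on the neighbors of a vertex of $\Gamma$ is connected, and stays connected when any one vertex is removed.
\item Every partition of $\Gamma$ into two nonempty sets is crossed by at least $k$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ The elements of $S$ of length at most $2$ span a complete graph with at least four vertices. Every other element of $S$ is adjacent to two of them, namely its prefixes of lengths $1$ and $2$.

$(2)$ This is Mader's argument \cite{Mad}. As $P$ is one-ended, it suffices to bound the edge boundary $|\pa U|$ for finite nonempty $U$. Let $\kappa$ be the minimum of these numbers, and call a minimizer of least cardinality an atom. If two atoms $U$ and $U'$ meet, then
$$2\kappa\le|\pa(U\cap U')|+|\pa(U\cup U')|\le|\pa U|+|\pa U'|=2\kappa.$$
So $U\cap U'$ is a minimizer, and $U=U'$. Thus the atom $U$ containing $1$ satisfies $u^{-1}U=U$ for all $u\in U$. It is therefore a finite subgroup, hence trivial, and $\kappa=k$.
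\end{proof}

Let $p\mapsto p'$ be an isomorphism from $P$ to a copy $P'$. Put $V=P*P'$ and $c_s=ss'$ for $s\in S^+$. Let $X_V$ be the graph with vertex set $V\times\{0,1\}$ and edges
$$(g,0)\sim(gs,0),\qquad (g,1)\sim(gs',1),\qquad (g,0)\sim(g,1)\qquad(g\in V,\ s\in S).$$
Edges of the third kind are called {\em bridges}. Removing them leaves copies of $\Gamma$, called {\em pieces}. Each vertex lies on exactly one bridge, and collapsing the pieces gives a tree.

For $g\in V$ and $s\in S^+$, the {\em line} of the coset $g\langle c_s\rangle$ is the periodic geodesic
$$\dots,\ (g,0),\ (gs,0),\ (gs,1),\ (gc_s,1),\ (gc_s,0),\ \dots$$
It alternates between bridges and edges of pieces. We record three properties.
\begin{itemize}
\item Each edge of a piece lies on exactly one line.
\item Each bridge lies on exactly $k$ lines. At either endpoint, these lines use the $k$ different edges of the piece.
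\item Two distinct lines share at most one bridge.
\end{itemize}
Call two lines {\em adjacent} if they share a bridge. By Lemma \ref{lem-cayley} $(2)$, $\Gamma$ stays connected when an edge is removed. So the adjacency graph of the lines is connected, and stays connected when one line is removed.

\begin{lemma}\label{lem-cut}
Color the vertices of $X_V$ red and blue, so that both color classes are infinite and only finitely many edges join them. Then at least $k$ lines have one red end and one blue end.
\end{lemma}

\begin{proof}
Let $Y$ be a connected union of finitely many pieces and the bridges between them. Its Whitehead graph $W(Y)$ has a vertex for each bridge leaving $Y$. It has an edge for each line meeting $Y$, joining the two bridges by which the line leaves.\smallskip

\noindent{\em Claim}: {\em Every nonconstant $2$-coloring of the vertices of $W(Y)$ has at least $k$ edges with endpoints of different colors.}\smallskip

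\noindent{\em Proof of Claim}: For one piece, $W(Y)=\Gamma$ and Lemma \ref{lem-cayley} $(2)$ applies. Otherwise, cut $Y$ along a bridge $b$ into $Y_1$ and $Y_2$, and use induction. The graph $W(Y)$ is obtained by deleting the vertex $b$ from $W(Y_1)$ and $W(Y_2)$ and splicing the $k$ pairs of loose edges (cf.\ \cite{Man,CM}).

Suppose first that $W(Y_2)-b$, say, has only one color. Giving $b$ that color yields a nonconstant coloring of $W(Y_1)$ with the same number of two-colored edges as $W(Y)$, and we are done.

Suppose now that both colors occur in each $W(Y_i)-b$. In $W(Y_i)$, color $b$ so that at most $k/2$ of its edges are two-colored. Then $W(Y_i)-b$ has at least $k/2$ two-colored edges. Adding over $i=1,2$ proves the claim.\smallskip

Now choose $Y$ containing all edges of $X_V$ which join the two colors. Each bridge leaving $Y$, together with everything beyond it, has a single color. These sets cover all but finitely many vertices, so both colors occur. The claim gives the required lines.
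\end{proof}

\begin{lemma}\label{lem-color}
Color the lines of $X_V$ red and blue, using both colors. Let $Z$ be the union of the bridges which lie on lines of both colors. If $Z$, with the metric of $X_V$, qi embeds in $\Z$, then one color is used by exactly one line.
\end{lemma}

\begin{proof}
Give each edge of a piece the color of its line. A vertex lies in $Z$ exactly when it meets edges of both colors, and $Z\ne\emptyset$ because the adjacency graph is connected.\smallskip

\noindent{\em Claim}: {\em Each vertex $x\in Z$ has a neighbor $y\in Z$ in its piece. If there is only one such $y$, then the edge $xy$ differs in color from the other $k-1$ edges of the piece at $x$.}\smallskip

\noindent{\em Proof of Claim}: Split the neighbors of $x$ in its piece into nonempty sets $R$ and $B$, according to the color of the edge from $x$. By Lemma \ref{lem-cayley} $(1)$, some edge joins $R$ to $B$. Whatever its color, such an edge has an endpoint in $Z$. If $y$ is the only neighbor in $Z$, say $y\in R$, then all these edges contain $y$. Applying Lemma \ref{lem-cayley} $(1)$ again gives $R=\{y\}$.\smallskip

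By the claim, each vertex of $Z$ is the start of a geodesic ray in $Z$ whose first edge is a bridge. Three vertices of $Z$ in one piece would give three diverging rays, which is impossible. So each piece which meets $Z$ does so in exactly two vertices, and the second part of the claim applies to both.

Take a bridge in $Z$, and let $m$ be the unique line through it whose color differs from that of the other $k-1$. By the claim, the next bridge on $m$ in either direction lies in $Z$, and $m$ is again the exceptional line there. So all vertices of $m$ lie in $Z$. A bridge of $Z$ not on $m$ would give a second such line, and again three diverging rays. Hence $Z$ consists of the bridges of $m$. Any two adjacent lines other than $m$ therefore have the same color. Since the adjacency graph minus $m$ is connected, all lines other than $m$ have the same color.
\end{proof}

\section{The tree of spaces}\label{sec-tree}

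For each $s\in S^+$, take a copy $(A_s,a_s)$ of $(A,a)$. Define
$$G(P)=\langle\, V,\ A_s\ (s\in S^+)\mid c_s=a_s\ (s\in S^+)\,\rangle.$$
This is the fundamental group of a star of groups with infinite cyclic edge groups. Let $\T$ be its Bass--Serre tree. Every edge of $\T$ joins a {\em $V$-vertex} to an {\em $A$-vertex}.

Let $X$ be the following graph on $G(P)\times(\{0,1\}\sqcup S^+)$. Each set $gV\times\{0,1\}$ spans a copy of $X_V$, and each set $gA_s\times\{s\}$ spans a copy of $X_A$. These are the {\em vertex spaces} $X_v$, where $v$ runs over the vertices of $\T$. In addition, $(g,0)$ is joined to $(g,s)$ by an edge, called a {\em rung}, for all $g$ and $s$. The group $G(P)$ acts freely and cocompactly on $X$.

For an edge $e=uv$ of $\T$, let $\ell_e$ be the set of endpoints of the rungs between $X_u$ and $X_v$. It lies along a line in the copy of $X_V$, and along a coset of $\langle a\rangle$ in the copy of $X_A$. Removing these rungs splits $X$ into the two {\em sides} of $e$. Every vertex of $X$ is within distance $1$ of some $\ell_e$.

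\begin{lemma}\label{lem-morse}
\begin{enumerate}
\item The sets $\ell_e$ are uniformly quasiisometric to $\Z$, and the vertex spaces are uniformly qi embedded in $X$. In particular, $P$ is undistorted in $G(P)$.
\item If $e\ne e'$, then $N_r(\ell_e)\cap N_r(\ell_{e'})$ is bounded for every $r$.
\item For each $K$ there is $M$ such that every $(K,K)$-quasigeodesic with endpoints in $N_K(\ell_e)$ lies in $N_M(\ell_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $V$ is hyperbolic relative to $\{P,P'\}$. The subgroups $\langle c_s\rangle$ are maximal cyclic, not parabolic, and pairwise nonconjugate. Such subgroups can be added to the peripheral structure of a torsion-free group \cite[Corollary 1.7]{Osi}. In the same way we add $\langle a\rangle$ to the cusp subgroups of $A$. An amalgam of relatively hyperbolic groups along a common peripheral subgroup is hyperbolic relative to the peripheral subgroups of the factors \cite[Theorem 0.1]{Dah}. So $G(P)$ is hyperbolic relative to a family which contains all the $\langle c_s\rangle$.

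Peripheral cosets are undistorted and satisfy $(2)$ and $(3)$ by \cite[Theorem 4.1, Lemma 4.15]{DS}. A path which leaves a vertex space and returns does so through a single $\ell_e$. Replacing each such excursion by a path along $\ell_e$ shows that the vertex spaces are undistorted.
\end{proof}

\section{Quasiisometric self-embeddings are coarsely surjective}\label{sec-qi}

In this section we assume also that $\Heis$ does not qi embed in $P$. We first locate the qi embedded copies of $A$.

\begin{prop}\label{prop-A}
For each $K$ there is $D$ with the following property. If $f:X_A\to X$ is a $(K,K)$-qi embedding, then $f(X_A)\sse N_D(X_w)$ for some $A$-vertex $w$. Moreover, $f(X_A)$ is at finite Hausdorff distance from $X_w$.
\end{prop}

\begin{proof}
Fix an edge $e$ of $\T$, and let $U^\pm$ be the preimages of its two sides. Let $Z$ be as in Lemma \ref{lem-sphere}, so that $f(Z)\sse N_{2K}(\ell_e)$.

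Suppose there are $z_n\in Z$ such that $f(z_n)$ tends to one end of $\ell_e$. By Lemma \ref{lem-morse} $(3)$, the images of the geodesics $[z_0,z_n]$ stay in a fixed neighborhood of $\ell_e$. Being quasigeodesics, they backtrack along $\ell_e$ only by a bounded amount. A subsequence of the $[z_0,z_n]$ therefore converges to a ray whose image is at finite Hausdorff distance from that half of $\ell_e$. Treating both ends in this way, we see that $Z$ lies in a bounded neighborhood of at most two geodesic rays. By Lemma \ref{lem-sphere}, we may assume that $\Lambda(U^-)$ has at most two points.

Fix, once and for all, three loxodromic elements $g_1,g_2,g_3\in A$ with pairwise disjoint fixed sets. Let $x\in U^-$. For some $i$, neither endpoint of the quasigeodesic $n\mapsto xg_i^n$ lies in $\Lambda(U^-)$. So this quasigeodesic enters $U^+$ in both directions. By Lemma \ref{lem-morse} $(3)$, $d(f(x),\ell_e)\le D_0$, where $D_0$ depends only on $K$.

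Thus for every edge $e$ there is a side in which $f(X_A)$ stays within $D_0$ of $\ell_e$. Orient $e$ away from such a side. Start at the vertex of $\T$ whose space contains $f(1)$, and follow outgoing edges. Each edge $e$ that we cross satisfies $d(f(1),\ell_e)\le D_0$, so we stop after finitely many steps. The last vertex $w$ has no outgoing edge, and hence $f(X_A)\sse N_{D_0+1}(X_w)$.

If $w$ were a $V$-vertex, then $\Heis$ would qi embed in $P*P'$. The asymptotic cones of $\Heis$ have no cut points, so its image would lie in a bounded neighborhood of a coset of $P$ or $P'$ by \cite[Theorem 1.7]{DS}. This contradicts our assumption. So $w$ is an $A$-vertex, and the last assertion follows from Theorem \ref{thm-rigid}.
\end{proof}

\begin{theorem}\label{thm-qi}
Let $P$ be a finitely generated, torsion-free, one-ended group into which $\Heis$ does not qi embed. Then $G(P)$ is quasiisometrically co-Hopf.
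\end{theorem}

\begin{proof}
Let $f:X\to X$ be a qi embedding. Proposition \ref{prop-A} assigns to each $A$-vertex $u$ an $A$-vertex $\phi(u)$ with $f(X_u)\sse N_D(X_{\phi(u)})$, where $D$ is independent of $u$. Distinct vertex spaces are separated by some $\ell_e$, so they are at infinite Hausdorff distance. By the last assertion of Proposition \ref{prop-A}, $\phi$ is injective.\smallskip

\noindent{\em Claim} $1$: {\em The map $\phi$ extends to a simplicial map $\T\to\T$ such that the Hausdorff distance between $f(\ell_e)$ and $\ell_{\phi(e)}$ is bounded independently of $e$.}\smallskip

\noindent{\em Proof of Claim} $1$: Fix a $V$-vertex $v$. Its neighbors $u$ correspond to the lines of $X_v$. Let $\T_v$ be the subtree spanned by the infinitely many vertices $\phi(u)$, and let $e$ be an edge of $\T_v$. Color the line of $u$ according to the side of $e$ which contains $X_{\phi(u)}$. Both colors are used.

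A bridge on the lines of $u$ and $u'$ is uniformly close to $X_u$ and to $X_{u'}$. If the two colors differ, its image is uniformly close to both sides of $e$, and hence to $\ell_e$. So Lemma \ref{lem-color} applies, and $e$ separates a single vertex $\phi(u)$ from all the others. Every bridge on the line of $u$ then carries both colors. Therefore $f(\ell_{uv})$ lies in a uniform neighborhood of $\ell_e$, and so is at uniformly bounded Hausdorff distance from it.

By Lemma \ref{lem-morse} $(2)$, no other edge of $\T_v$ separates this $\phi(u)$ from the rest. Hence $\phi(u)$ is an endpoint of $e$ and a leaf of $\T_v$. Since $e$ was arbitrary, $\T_v$ is a star whose leaves are $A$-vertices. Its center is thus a $V$-vertex, and we call it $\phi(v)$. This proves the claim.\smallskip

\noindent{\em Claim} $2$: {\em For every vertex $v$ of $\T$, each edge at $\phi(v)$ is the image of an edge at $v$.}\smallskip

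\noindent{\em Proof of Claim} $2$: The restriction of $f$ to $X_v$ is at bounded distance from a qi embedding $f_v:X_v\to X_{\phi(v)}$.

Suppose $v$ is an $A$-vertex. Identify both spaces with $X_A$, and let $g$ be the isometry given by Theorem \ref{thm-rigid} for $f_v$. Claim $1$ says that $g\A\sse\A$. By Lemma \ref{lem-axes}, $g\A=\A$, as required.

Suppose $v$ is a $V$-vertex. Then $f_v$ induces an injection from the lines of $X_v$ to the lines of $X_{\phi(v)}$. Let $m$ be a line in the image, and let $b$ be a bridge on $m$. Color each $x\in X_v$ by the component of $X_{\phi(v)}-b$ which contains $f_v(x)$. Only finitely many edges join the two colors, since $f_v$ is a qi embedding. Both color classes are infinite, since $m$ is in the image. By Lemma \ref{lem-cut}, at least $k$ lines of $X_v$ have ends of different colors. Their images are $k$ distinct lines through $b$, and $b$ lies on no others. So every line adjacent to $m$ is in the image. The adjacency graph is connected, and the claim follows.\smallskip

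By Claim $2$, $\phi$ is onto. By Claim $1$, a uniform neighborhood of $f(X)$ contains every $\ell_e$. Hence $f$ is coarsely surjective.
\end{proof}

Together with Lemma \ref{lem-morse} $(1)$, this proves Theorem \ref{thm-intro2}.

\section{Coarse embeddings into Thompson's group}\label{sec-coarse}

\subsection{A criterion for trees of graphs}

\begin{lemma}\label{lem-label}
For every graph $Y$ of bounded valence there are a function $h:Y\to[0,1]$ and numbers $\epsilon(r)>0$ such that $|h(x)-h(y)|\ge\epsilon(r)$ whenever $0<d(x,y)\le r$.
\end{lemma}

\begin{proof}
For each $j\ge1$, label the vertices greedily by words of a fixed length in $\{0,2\}$, so that distinct vertices at distance at most $j$ get different labels. Concatenate the labels of $x$ for $j=1,2,\dots$, and let $h(x)$ be the number with this ternary expansion.
\end{proof}

Suppose the vertices of a graph $Y$ are partitioned into connected subgraphs $Y_v$, indexed by the vertices of a rooted tree. Write $v^-$ for the parent of $v$. Suppose every edge of $Y$ lies in some $Y_v$ or joins some $Y_v$ to $Y_{v^-}$. The {\em depth} of $x\in Y_v$ is the distance from $v$ to the root. We call two points {\em $B$-close} if they are joined by a path of length at most $B$ inside one $Y_v$.

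\begin{prop}\label{prop-tape}
Let $p:Y\to Y$ send each $Y_v$ into $Y_{v^-}$, and send the root space to one of its own points. Let $\theta:Y\to F$ be a map. Suppose that, for some $B$, the following hold.
\begin{enumerate}
\item If $x,y\in Y_v$ are adjacent, then $d(\theta(x),\theta(y))\le B$, and $p(x)$ and $p(y)$ are $B$-close.
\item If $x\in Y_v$ is adjacent to $y\in Y_{v^-}$, then $|\theta(x)|\le B$, and $p(x)$ and $y$ are $B$-close.
\item Any two points of $p^2(Y_v)$ are $B$-close.
\item For each $r$ there is $R$ such that $d(x,y)\le R$ whenever $x$ and $y$ have the same depth, $d(p(x),p(y))\le r$ and $d(\theta(x),\theta(y))\le r$.
\item For each $r$ there is $R$ such that $d(x,p(x))\le R$ whenever $x$ has positive depth and $|\theta(x)|\le r$.
\end{enumerate}
Then $Y$ is $F$-embeddable.
\end{prop}

\begin{proof}
For each $w$ of depth at least $2$, choose $q_w\in p^2(Y_w)$. Let $x\in Y_v$, and let $v_0,\dots,v_n=v$ be the path from the root. Define points $x_j\in Y_{v_j}$ for $0\le j\le n$ by
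$$x_n=x,\qquad x_{n-1}=p(x),\qquad x_j=q_{v_{j+2}}\quad(j\le n-2).$$
For $j<n$ we have $x_j\in p(Y_{v_{j+1}})$. So $(3)$ gives
$$d(p(x_j),x_{j-1})\le B\qquad(1\le j\le n).\eqno(*)$$

Let $R_0$ be given by $(4)$ for $r=2B$. Choose a map $\kappa:Y\to F$ with finite image which is injective on every set of diameter at most $R_0$. Let $\Psi(x)\in(F\times F)\wr\Z$ have its cursor at $n$, the lamp $(\theta(x_j),\kappa(x_j))$ at position $j$ for $0\le j\le n$, and trivial lamps elsewhere. By Lemma \ref{lem-emb}, it suffices to prove that $\Psi$ is a coarse embedding.\smallskip

\noindent{\em $\Psi$ is Lipschitz.} Let $x$ and $y$ be adjacent, with $x$ of depth $n$. If they lie in the same $Y_v$, then by $(1)$ only the lamps at $n-1$ and $n$ change, by bounded amounts. Suppose $y$ has depth $n-1$. The lamp of $\Psi(x)$ at $n$ is bounded, and $x_{n-1}$ is $B$-close to $y_{n-1}$, both by $(2)$. By $(1)$ and $(3)$, $x_{n-2}$ is $(B^2+B)$-close to $y_{n-2}=p(y)$. Also $x_j=y_j$ for $j<n-2$. So the cursor moves by one step, and at most three lamps next to it change by bounded amounts.\smallskip

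\noindent{\em $\Psi$ is uniformly proper.} Suppose $d(\Psi(x),\Psi(y))\le r$, and let $n\le n'$ be the depths of $x$ and $y$. Then $n'-n\le r$, the lamps agree at all positions $j<n-r$, and corresponding lamps are at distance at most $r$ everywhere.

We show by induction that $x_j=y_j$ for $j<n-r$. We have $d(p(x_j),p(y_j))\le2B$: for $j=0$ this holds because $p$ is constant on the root space, and for $j>0$ it follows from $(*)$ and $x_{j-1}=y_{j-1}$. Since $\theta(x_j)=\theta(y_j)$, we get $d(x_j,y_j)\le R_0$. Since $\kappa(x_j)=\kappa(y_j)$, we get $x_j=y_j$.

At most $r+1$ further applications of $(*)$ and $(4)$ bound $d(x_n,y_n)$ in terms of $r$. For $n<j\le n'$ we have $|\theta(y_j)|\le r$, so $(5)$ and $(*)$ bound $d(y_j,y_{j-1})$. Hence $d(x,y)=d(x_n,y_{n'})$ is bounded in terms of $r$.
\end{proof}

We use the upper half-space model of $\mathbb H^n$. Suppose that two points $(\xi,e^{-L})$ and $(\xi',e^{-L'})$ are at distance at most $r$. Then
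$$|L-L'|\le r\quad\text{and}\quad|\xi-\xi'|\le C(r)e^{-L}.\eqno(**)$$
Conversely, inequalities of this form bound the distance.

\subsection{The free product}
From now on $P=F$.

\begin{lemma}\label{lem-V}
$X_V$ is $F$-embeddable.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop-tape} to the partition of $X_V$ into pieces, rooted at any piece. Let $h$ be given by Lemma \ref{lem-label}. For $x$ in a non-root piece, let $b$ be the vertex of that piece on the bridge to its parent, and let $p(x)$ be the other end of this bridge. For the root piece, let $b$ be any fixed vertex of it and put $p(x)=b$. Identify the piece with $F$ so that $b$ corresponds to $1$, and let $\bar x\in F$ correspond to $x$. Put
$$\theta(x)=\big(\bar x,\ (h(b),e^{-d(b,x)})\big)\in F\times\mathbb H^2,$$
followed by a coarse embedding of $F\times\mathbb H^2$ in $F$.

Conditions $(1)$, $(2)$, $(3)$ and $(5)$ are immediate. For $(4)$, let $x$ and $y$ be as in that condition, with base vertices $b$ and $b'$. Then $d(b,b')\le r+2$. If $b=b'$, then $d(x,y)\le d(\bar x,\bar y)$ is bounded. If $b\ne b'$, then $|h(b)-h(b')|\ge\epsilon(r+2)$. So $(**)$ bounds $d(b,x)$ and $d(b',y)$, and hence $d(x,y)$.
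\end{proof}

\subsection{The whole group}

\begin{theorem}\label{thm-coarse}
$G(F)$ is $F$-embeddable.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop-tape} to the partition of $X$ into vertex spaces, rooted at a $V$-vertex. On the root space, let $p$ be constant and let $\theta$ be the embedding of Lemma \ref{lem-V}.

Let $v$ be any other vertex. Translating by an element of $G(F)$, identify $X_v$ with $X_V$ or $X_A$ so that the rungs to $X_{v^-}$ are attached at the vertices $b_n^v=c^nb_0^v$, $n\in\Z$. Here $c=c_s$ and $b_0^v=(1,0)$ in the first case, while $c=a$ and $b_0^v=1$ in the second. Only finitely many such models occur.

We will use functions $t:X_v\to\R$ and $L:X_v\to[0,\infty)$, and a map $x\mapsto\bar x$ to an $F$-embeddable space, with the following properties. All constants are independent of $v$.
\begin{itemize}
\item[(i)] $t(b_0^v)=0$ and $t(cx)=t(x)+1$. If $x$ and $x'$ are adjacent, then $|t(x)-t(x')|\le Ce^{-L(x)}$.
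\item[(ii)] $L$ is Lipschitz and vanishes at the $b_n^v$. A bound on $L(x)$ gives a bound on $d(x,b^v_{\lfloor t(x)\rfloor})$.
\item[(iii)] The map $x\mapsto\bar x$ is Lipschitz and $\langle c\rangle$-invariant. A bound on $d(\bar x,\bar y)$ gives a bound on $\min_m d(x,c^my)$.
\item[(iv)] For every child $w$ of $v$, the oscillation of $t$ on $\ell_{vw}\cap X_v$ is at most $C$.
\end{itemize}

\noindent{\em Case} $X_v=X_A$. Let $L(x)$ be the distance from $xo$ to the axis of $a$. Let $t(x)$ be the position of the projection of $xo$ on that axis, scaled so that $a$ translates by $1$. Let $\bar x$ be the image of $xo$ in $\langle a\rangle\backslash\HH$, which is $F$-embeddable by Lemma \ref{lem-emb}. Property (i) is the exponential contraction of the projection. Properties (ii) and (iii) hold because $A$ acts properly. Property (iv) holds because distinct axes in $\A$ have uniformly bounded projections to each other.\smallskip

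\noindent{\em Case} $X_v=X_V$. Delete the bridges on the line of $\langle c\rangle$. Index the remaining components in order by $\frac12\Z$, so that $b_n^v$ lies in component $n$, and let $t(x)$ be the index of the component containing $x$. Put
$$L(x)=\min_nd(x,b_n^v),\qquad \bar x=c^{-\lfloor t(x)\rfloor}x\in X_V.$$
The function $t$ changes only across the deleted bridges, where $L\le2$. This gives (i)--(iii). Another line crosses at most one deleted bridge, which gives (iv). The space $X_V$ is $F$-embeddable by Lemma \ref{lem-V}.\smallskip

Let $h$ be given by Lemma \ref{lem-label} for $X$. Let $\beta:\R\to[0,1]$ be a Lipschitz function which equals $1$ on $[-1,1]$ and vanishes outside $(-\frac32,\frac32)$. Let $e_0,e_1,e_2$ be the standard basis of $\R^3$, and put
$$\gamma_v(t)=\Big(e^{2\pi it/3},\ \sum_{n\in\Z}\beta(t-n)\,h(b_n^v)\,e_{n\bmod3}\Big)\in\mathbb C\times\R^3=\R^5.$$
The curves $\gamma_v$ are uniformly bounded and uniformly Lipschitz. If $|t-n|\le1$, then the coefficient of $e_{n\bmod 3}$ in $\gamma_v(t)$ is $h(b_n^v)$.

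For $x\in X_v$, let $p(x)\in X_{v^-}$ be the other end of the rung at $b^v_{\lfloor t(x)\rfloor}$. Define
$$\eta(x)=\big(\gamma_v(t(x)),e^{-L(x)}\big)\in\mathbb H^6.$$
Let $\theta(x)$ be the image of $(\bar x,\eta(x))$ under a coarse embedding in $F$. We fix one such embedding for the $A$-vertices and one for the $V$-vertices.

We check the conditions of Proposition \ref{prop-tape}. By (i) and (ii), $\eta$ is Lipschitz on $X_v$ and bounded on the $b_n^v$. With (iii), this gives $(1)$ and $(2)$. Condition $(3)$ follows from (iv). A bound on $|\theta(x)|$ bounds $L(x)$, so (ii) gives $(5)$.

It remains to check $(4)$ at positive depth. Let $x\in X_v$ and $y\in X_w$ have the same depth, with $d(p(x),p(y))\le r$ and $d(\theta(x),\theta(y))\le r$. Then $v$ and $w$ have the same type, and $d(\bar x,\bar y)$ and $d(\eta(x),\eta(y))$ are bounded in terms of $r$. Let $L_0$ be large, depending only on $r$.

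If $L(x)\le L_0$, then $(**)$ bounds $L(y)$ as well. By (ii), $x$ and $y$ are at bounded distance from $p(x)$ and $p(y)$, and so from each other.

Suppose $L(x)>L_0$. By $(**)$, we can make $|\gamma_v(t(x))-\gamma_w(t(y))|$ as small as we like by the choice of $L_0$. Comparing first coordinates gives
$$|t(y)-t(x)-3j|<\tfrac14\quad\text{for some }j\in\Z.$$
Let $n$ be an integer nearest to $t(x)$. Comparing the coefficients of $e_{n\bmod3}$ shows that $|h(b_n^v)-h(b_{n+3j}^w)|$ is as small as we like. The vertices $b_n^v$ and $b_{n+3j}^w$ are at bounded distance from $p(x)$ and $p(y)$ respectively, so their distance is bounded in terms of $r$. By Lemma \ref{lem-label}, they are equal. Hence $v=w$ and $j=0$, and so $|t(x)-t(y)|<\frac14$.

By (iii), there is $m\in\Z$ such that $x$ is joined to $c^my$ by a path in $X_v$ whose length is bounded in terms of $r$. If $L_0$ is large, then (i) and (ii) show that $t$ varies by less than $\frac14$ along this path. Thus $|t(x)-t(y)-m|<\frac14$, which forces $m=0$. So $d(x,y)$ is bounded in terms of $r$. This proves $(4)$, and the theorem.
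\end{proof}

\section{Main Theorem}\label{sec-main}

\begin{theorem}\label{thm-main}
The group $G=G(F)$ is torsion-free and of type $F_\infty$, and contains $F$ as a subgroup of infinite index. It is quasiisometrically co-Hopf, and it coarsely embeds in $F$. In particular, $G$ is not coarsely co-Hopf.
\end{theorem}

\begin{proof}
The vertex groups $F*F$ and $A$ and the cyclic edge groups are torsion-free and of type $F_\infty$. Hence so is $G$. The subgroup $F$ already has infinite index in $V$. By Lemma \ref{lem-heis} and Theorem \ref{thm-qi}, $G$ is quasiisometrically co-Hopf. By Theorem \ref{thm-coarse}, there is a coarse embedding $G\to F$. Its composition with the inclusion $F\to G$ is a coarse self-embedding of $G$ which is not coarsely surjective.
\end{proof}

\section{Applications and questions}\label{sec-app}

The coarse property fails for $G$ in a strong sense.

\begin{cor}
For every $n$, the direct power $G^n$ coarsely embeds in $G$. For $n\ge2$, it does not qi embed in $G$.
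\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm-main} and Lemma \ref{lem-emb}. Suppose $n\ge2$ and $f:G^n\to G$ is a qi embedding. Its restriction to the first factor is coarsely surjective by Theorem \ref{thm-main}. Then all of $G^n$ lies within bounded distance of that factor, which is false.
\end{proof}

Theorem \ref{thm-qi} also applies to groups of nonpositive curvature.

\begin{cor}
Every torsion-free group $\Delta$ acting properly and cocompactly on a $CAT(0)$ space is an undistorted subgroup of a finitely presented, quasiisometrically co-Hopf group.
\end{cor}

\begin{proof}
The group $P=\Delta\times\Z^2$ is finitely presented, torsion-free and one-ended, and acts properly and cocompactly on a $CAT(0)$ space. By Pauls \cite{Pau}, $\Heis$ does not qi embed in a $CAT(0)$ space. So Theorem \ref{thm-intro2} applies to $P$.
\end{proof}

Our argument needs $F$ to contain $F\times F$, and so $G$ has infinite cohomological dimension. Also, $G$ is not isomorphic to a subgroup of $F$, because $F$ has no nonabelian free subgroups. We leave two questions open.

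\begin{question}
$(1)$ Is there a group with a finite classifying space which is quasiisometrically co-Hopf and not coarsely co-Hopf?

$(2)$ Can a quasiisometrically co-Hopf finitely generated group be isomorphic to one of its subgroups of infinite index?
\end{question}

\end{document}
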